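\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
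\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sums and squares of Lipschitz free spaces]{Lipschitz free spaces that are,
and that are not, isomorphic to their infinite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the Lipschitz free $p$-space over a metric space,
$0<p\le1$, to be isomorphic to its $\ell_p$-sum. It needs no extension
hypothesis, and it is also necessary when the annuli are finite. It applies to
all self-similar spaces, all unbounded homogeneous spaces and all nets in normed
spaces. We then show that the isomorphism fails for some infinite metric spaces,
which answers a question of Aliaga and Medina. In fact, there is a compact metric
space $\KK$ with a single accumulation point such that none of the spaces
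$\F_p(\KK)$ and $\Lip_0(\KK)$ is isomorphic to its square. The same holds for a
connected graph of maximum degree three. The subsets of $\KK$ yield continuum
many Lipschitz free spaces, none of which embeds into another.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Many identifications of Lipschitz free spaces rest on Pe{\l}czy\'nski's
decomposition method, and hence on the isomorphism
\begin{equation}\label{eq:sum}
\F_p(\MM)\simeq\ell_p(\F_p(\MM)).
\end{equation}
For $p=1$ it was proved by Kaufmann \cite{Kau} when $\MM$ is a Banach space, and
by H\'ajek and Novotn\'y \cite{HN} for nets in certain Banach spaces. Albiac,
Ansorena, C\'uth and Doucha \cite[Theorems 3.8--3.10]{AACD} found general
sufficient conditions for \eqref{eq:sum}, valid for $0<p\le1$. Their conditions
include an extension hypothesis: free spaces over annuli must be canonically
complemented in those over larger annuli. Under this hypothesis they treat
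self-similar spaces \cite[Theorem 4.8]{AACD}.

More recently, Aliaga and Medina \cite[Theorems 3.2 and 3.6]{AM} obtained
\eqref{eq:sum} for $p=1$ when $\MM$ is a net in any Banach space, or an unbounded
homogeneous space whose balls admit uniformly bounded weak$^*$ continuous
extension operators. They asked whether any infinite metric space fails
\eqref{eq:sum} for $p=1$ \cite[Question 2]{AM}. The problem is also recorded in
\cite{Mas}.

This paper removes the extension hypotheses and solves that problem.
Section~\ref{sec:general} contains a criterion for \eqref{eq:sum}, which is a
characterization for spaces with finite annuli. Its applications, in
Section~\ref{sec:appl}, hold for every $0<p\le1$.
\begin{enumerate}[label={$\bullet$},leftmargin=*]
\item Every self-similar metric space satisfies \eqref{eq:sum} (see
Theorem~\ref{thm:selfsimilar}).
\item So does every metric space whose isometry group has an unbounded orbit, in
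particular every infinite finitely generated group. So does every net in a normed
space, which settles \cite[Question 6.5]{AACD} in the remaining range $p<1$ (see
Corollary~\ref{cor:homogeneous}).
\end{enumerate}
Our main results, in Section~\ref{sec:counter}, show that \eqref{eq:sum} is false
in general, and that even its finite versions fail.
\begin{enumerate}[label={$\bullet$},leftmargin=*]
\item There is a compact metric space $\KK$ with one accumulation point such that,
if $Z=\Lip_0(\KK)$ or $Z=\F_p(\KK)$ with $0<p\le1$, then $Z^m$ is isomorphic to a
complemented subspace of $Z^k$ only when $m\le k$ (see Theorem~\ref{thm:main}).
\item The space $\ell_1(\F(\KK))$ does not even embed into $\F(\KK)$. Moreover,
there are continuum many closed subsets of $\KK$ whose free spaces are mutually
non-embeddable (see Theorem~\ref{thm:classification}).
\item There is a connected graph $\Gamma$ of maximum degree three with
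$\F(\Gamma)\simeq\F(\KK)$ (see Corollary~\ref{cor:cubic}).
\end{enumerate}
Uncountable families of non-isomorphic free spaces were known over compact spaces
\cite{HLP} and over countable complete discrete spaces \cite{BLP}. The family
obtained here consists of convergent sequences.

The space $\KK$ is a union of random regular graphs of rapidly increasing degrees.
Two facts drive the proof. First, every operator of low rank on the free space
over such a graph factors through $\ell_1$ with a universal constant. Second,
bounded sequences of operators on these free spaces carry a multiplicative
functional which vanishes on sequences that factor uniformly through $\ell_1$.

Several ingredients have earlier sources. The decomposition into annuli is due to
Kalton \cite{Kal}, and pieces are moved apart by dilations in \cite{Kau,AACD} and
by isometries in \cite{AM}. Expanders were used as an obstruction to embeddings
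into $\ell_1$ in \cite{LLR}. Our factorization is a linear counterpart of the fact
that small subsets of sparse random graphs embed well into $\ell_1$; see
\cite{ALN,CMM,MN}, from which we take the idea of averaging over tree-like
subgraphs of a sparse graph. Summing rapidly growing finite-dimensional spaces to
obtain a space not isomorphic to its square goes back to Figiel \cite{Fig}, and
Mankiewicz \cite{Man} obtained multiplicative functionals from sums of random
spaces.

\section{Notation and preliminaries}\noindent
Scalars are real, operators are bounded and linear, and $0<p\le1$. We write
$X\unlhd Y$ if $X$ is isomorphic to a complemented subspace of $Y$, and $\LL(X)$
for the algebra of operators on $X$. A \emph{character} of an algebra is a nonzero
multiplicative linear functional. Results of \cite{AACD} are numbered as in its
preprint version of May 2020.

Let $(\MM,d,0)$ be a pointed metric space. Every Lipschitz map from $\MM$ into a
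$p$-Banach space that vanishes at $0$ extends uniquely, through
$\delta\colon\MM\to\F_p(\MM)$, to an operator on $\F_p(\MM)$ whose norm is the
Lipschitz constant of the map; see \cite{AACD0}. In particular,
$\F_p(\MM)^*=\Lip_0(\MM)$. Changing the base point, rescaling and completing $\MM$
do not alter $\F_p(\MM)$. We put $\F=\F_1$.

For $0\in A\subset\MM$, let $L_A\colon\F_p(A)\to\F_p(\MM)$ be the canonical map.
For $I\subset(0,\infty)$ put
\[
\MM_I^*=\{0\}\cup\{x\in\MM\colon d(0,x)\in I\},\qquad L_I=L_{\MM_I^*}.
\]
We say that $\MM$ has \emph{finite annuli} if $\MM_I^*$ is finite for every compact
$I\subset(0,\infty)$. The following is a special case of \cite[Lemma 3.3]{AACD}.

\begin{Lemma}\label{lem:cutoff}
Let $(\psi_n)$ be a countable family of $1$-Lipschitz functions from $\Rea$ into
$[0,1]$, at most two of which are nonzero at any point. Let
$I_n\supset\{2^u\colon\psi_n(u)>0\}$. Then
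\[
\delta(x)\mapsto\big(\psi_n(\log_2d(0,x))\,\delta(x)\big)_n,\qquad x\ne0,
\]
defines an operator from $\F_p(\MM)$ into $(\bigoplus_n\F_p(\MM^*_{I_n}))_p$ of
norm at most a constant $C_p$ that depends only on $p$.
\end{Lemma}

For a single such function $\psi$, we denote by $\Lambda_\psi\in\LL(\F_p(\MM))$ the
operator given by $\Lambda_\psi\delta(x)=\psi(\log_2d(0,x))\delta(x)$.

\begin{Definition}
A countable family $(A_n)$ of subsets of $\MM$ containing $0$ is \emph{decomposing}
if there is an operator $D=(D_n)\colon\F_p(\MM)\to(\bigoplus_n\F_p(A_n))_p$ with
$\sum_nL_{A_n}D_n\mu=\mu$ for all $\mu\in\F_p(\MM)$.
\end{Definition}

Lemma~\ref{lem:cutoff}, applied to $\psi_n(u)=(1-|u-n|)_+$, shows that the
\emph{dyadic annuli} $\MM^*_{[2^{n-1},2^{n+1}]}$, $n\in\Int$, form a decomposing
family.

\section{General techniques}\label{sec:general}\noindent
To prove \eqref{eq:sum} one does not need complemented copies of the spaces
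$\F_p(A_n)$. It is enough to factor the canonical maps $L_{A_n}$ through regions
that are far from each other.

\begin{Definition}
A set $A$ with $0\in A\subset\MM$ is \emph{$K$-movable} if, for every compact
$J\subset(0,\infty)$ and every $\eps>0$, there are a compact set
$I\subset(0,\infty)\setminus J$ and operators $U\colon\F_p(A)\to\F_p(\MM_I^*)$ and
$W\in\LL(\F_p(\MM))$ such that
\[
\|U\|\le1,\qquad\|W\|\le K,\qquad\|WL_IU-L_A\|\le\eps.
\]
\end{Definition}

\begin{Theorem}\label{thm:criterion}
Let $\MM$ be a pointed metric space. If, for some $K$, there is a decomposing
family of $K$-movable sets, then $\F_p(\MM)\simeq\ell_p(\F_p(\MM))$. The converse
holds when $\MM$ has finite annuli.
\end{Theorem}

\begin{proof}
Put $X=\F_p(\MM)$. Let $(A_n)_{n\in N}$ be such a family, with operator $D$, and
choose $\eps>0$ with $\eps\|D\|\le1/2$. Enumerate the pairs
$a=(i,n)\in\Nat\times N$. Choose recursively $I_a$, $U_a$, $W_a$ as in the
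definition for $A_n$, so that the sets $\log_2I_a$ are at mutual distances at
least $2$. Let $\Lambda_a$ be the operator associated with the function
$u\mapsto(1-\dist(u,\log_2I_a))_+$. Then $\Lambda_aL_{I_a}=L_{I_a}$ and
$\Lambda_aL_{I_b}=0$ for $b\ne a$. By Lemma~\ref{lem:cutoff},
$\sum_a\|\Lambda_a\mu\|^p\le C_p^p\|\mu\|^p$. Hence
\[
S(\mu_i)_i=\sum_{i,n}L_{I_{i,n}}U_{i,n}D_n\mu_i,\qquad
S'\mu=\Big(\sum_nW_{i,n}\Lambda_{i,n}\mu\Big)_i
\]
define operators $S\colon\ell_p(X)\to X$ and $S'\colon X\to\ell_p(X)$. We have
\[
S'S(\mu_i)_i=\Big(\sum_nW_{i,n}L_{I_{i,n}}U_{i,n}D_n\mu_i\Big)_i,
\]
so $\|S'S-\Id\|\le\eps\|D\|\le1/2$ and $S'S$ is invertible. Thus
$\ell_p(X)\unlhd X$, and Pe{\l}czy\'nski's method gives $X\simeq\ell_p(X)$.

Conversely, suppose that $\MM$ has finite annuli and $X\simeq\ell_p(X)$. There are
uniformly bounded operators $S_i,S_i'\in\LL(X)$, $i\in\Nat$, with $S_i'S_i=\Id$ and
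$S_i'S_k=0$ for $i\ne k$. Let $A$ be a dyadic annulus and let $J\subset(0,\infty)$
be compact. Take a compactly supported $1$-Lipschitz function
$\psi\colon\Rea\to[0,1]$ equal to $1$ near $\log_2J$. The space $\F_p(A)$ and the
range of $\Lambda_\psi$ are finite-dimensional. So we can choose $i\ne k$ such that
$B=(S_i-S_k)L_A$ makes $\|\Lambda_\psi B\|$ as small as we wish.

Put $\phi_m(u)=\min\{1,(m-|u|)_+\}$. The operators $\Lambda_{\phi_m}$ are uniformly
bounded and converge pointwise to $\Id$, so $\Lambda_{\phi_m}B\to B$ in norm. For
large $m$, the function $\phi_m-\psi$ is $1$-Lipschitz, takes values in $[0,1]$ and
vanishes near $\log_2J$. With $I=2^{\supp(\phi_m-\psi)}$, Lemma~\ref{lem:cutoff}
gives $\Lambda_{\phi_m}-\Lambda_\psi=L_I\Lambda'$ with $\|\Lambda'\|\le C_p$.
Therefore $S_i'L_I\Lambda'B$ is as close as we wish to $S_i'B=L_A$. The norms of
$S_i'$ and $\Lambda'B$ are bounded independently of all choices, so $A$ is
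$K$-movable with $K$ independent of $A$.
\end{proof}

\begin{Remark}
Under the hypotheses of \cite[Theorems 3.8--3.10]{AACD}, the free spaces over a
decomposing family of annuli are uniformly complemented in spaces $\F_p(\MM_I^*)$,
where $I$ avoids any given compact set and the maps $L_I$ have uniformly bounded
left inverses. Such annuli are uniformly movable. So Theorem~\ref{thm:criterion}
contains the conclusion \eqref{eq:sum} of those theorems. It does not give their
additional description of $\F_p(\MM)$ as a sum of free spaces over annuli.
\end{Remark}

\section{Applications}\label{sec:appl}

\subsection{Self-similar spaces}
A metric space $\MM$ is \emph{self-similar} if there are $R>1$ and a bijection
$f\colon\MM\to\MM$ with $d(f(x),f(y))=R\,d(x,y)$ for all $x,y\in\MM$.

\begin{Theorem}\label{thm:selfsimilar}
If $\MM$ is self-similar, then $\F_p(\MM)\simeq\ell_p(\F_p(\MM))$ for every
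$0<p\le1$.
\end{Theorem}

\begin{proof}
We may assume that $\MM$ is complete and take the fixed point of $f$ as base point.
Let $A=\MM^*_{I_0}$ be a dyadic annulus and let $J$ be compact. For large $k$, the
interval $I=R^kI_0$ misses $J$. The operators given by
$U\delta(x)=R^{-k}\delta(f^k(x))$ and $W\delta(y)=R^k\delta(f^{-k}(y))$ have norm
at most one, and $WL_IU=L_A$. Apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Homogeneous spaces and nets}

\begin{Theorem}\label{thm:homogeneous}
Suppose that there is $K$ with the following property: there are pairs of
$K$-Lipschitz maps $f,g\colon\MM\to\MM$ with $g\circ f=\Id$ and $d(0,f(0))$
arbitrarily large. Then $\F_p(\MM)\simeq\ell_p(\F_p(\MM))$ for every $0<p\le1$.
\end{Theorem}

\begin{proof}
Let $A$ be a dyadic annulus and let $J$ be compact. If $r=d(0,f(0))$ is large
enough, then $I=[r/2,2r]$ misses $J$ and $f(A)\subset\MM_I^*$. Put
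\[
U\delta(x)=K^{-1}\big(\delta(f(x))-\delta(f(0))\big),\qquad
W\delta(y)=K\big(\delta(g(y))-\delta(g(0))\big).
\]
Then $\|U\|\le1$, $\|W\|\le K^2$ and $WL_IU=L_A$. Apply
Theorem~\ref{thm:criterion}.
\end{proof}

\begin{Corollary}\label{cor:homogeneous}
The isomorphism \eqref{eq:sum} holds for every $0<p\le1$ if the isometry group of
$\MM$ has an unbounded orbit, or if $\MM$ is a net in a nonzero normed space.
\end{Corollary}

\begin{proof}
The first case is immediate. Let $\MM$ be $a$-separated and $b$-dense in a normed
space $Y$, with $b\ge a$. Choose $\nu\colon Y\to\MM$ with $\|\nu(y)-y\|\le b$ for
all $y$, and with $\nu(y)=x$ whenever $x\in\MM$ and $\|y-x\|<a/2$. For $w\in Y$ and
$c=3b/a$, put $f(x)=\nu(cx+w)$ and $g(x)=\nu((x-w)/c)$. Both maps are
$(5b/a)$-Lipschitz on $\MM$. Since $\|(f(x)-w)/c-x\|\le a/3$, we have
$g\circ f=\Id$. Let $\|w\|\to\infty$ and apply Theorem~\ref{thm:homogeneous}.
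\end{proof}

\section{A free space not isomorphic to its square}\label{sec:counter}\noindent
This section is devoted to the following result and its consequences.

\begin{Theorem}\label{thm:main}
There is a compact metric space $\KK$ with exactly one accumulation point such that
$\LL(\Lip_0(\KK))$ has a character. If $Z=\Lip_0(\KK)$, or $Z=\F_p(\KK)$ with
$0<p\le1$, then $Z^m\unlhd Z^k$ only when $m\le k$. In particular, $Z$ is not
isomorphic to its square, and $\KK$ fails \eqref{eq:sum} for every $p$.
\end{Theorem}

\subsection{Sparse expanders}
Let $G$ be a $q$-regular graph, $q\ge64$, on a set $V$ of $n$ vertices. We write
$\rho$ for the path metric and $N_r(A)=\{x\colon\rho(x,A)\le r\}$. The uniform
probability on $V$ is $\pi$, and $\EE$ is the corresponding mean. The mean over
ordered pairs of adjacent vertices is $\EE_{x\sim y}$, and $Pf(x)$ is the mean of
$f$ over the neighbors of $x$. We call $G$ a \emph{sparse expander} if
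\begin{enumerate}[label={(E.\arabic*)}]
\item\label{E1} $\|Pf\|_2\le q^{-1/3}\|f\|_2$ whenever $\EE f=0$; and
\item\label{E2} for every $t\in\Nat$, every $S\subset V$ with $\pi(S)\le q^{-3t}$
spans at most $(1+1/t)|S|$ edges.
\end{enumerate}
By \ref{E1}, such a graph is connected. The next two lemmas are standard, and we
prove them with the constants that we need.

\begin{Lemma}\label{lem:existence}
For every $q\ge64$ there are arbitrarily large $q$-regular sparse expanders.
\end{Lemma}

\begin{proof}
Fix $q$, choose a simple $q$-regular graph on $n$ vertices uniformly at random, and
let $n\to\infty$ through even values. Friedman's theorem \cite{Fri,Bor} says that,
for each $\eps>0$, with probability tending to one all adjacency eigenvalues except
the largest have modulus at most $2\sqrt{q-1}+\eps$. Since $2\sqrt{q-1}<q^{2/3}$,
this gives \ref{E1}.

For \ref{E2} we use a uniformly random pairing of $qn$ half-edges, $q$ at each
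vertex. The resulting multigraph is simple with probability bounded away from zero,
and conditionally on this event it is uniform \cite{Bol}. So it suffices to show
that it fails \ref{E2} with probability tending to zero.

Let $1\le s\le nq^{-3}$. Let $t$ be the largest integer with $s/n\le q^{-3t}$, and
let $m$ be the least integer greater than $(1+1/t)s$. A given set of $s$ vertices
spans at least $m$ edges with probability at most
\[
\frac{(qs)^{2m}}{2^mm!}\Big(\frac2{qn}\Big)^m\le\Big(\frac{eqs}n\Big)^m.
\]
Thus some set of size $s$ violates \ref{E2} with probability at most
\[
\Big(\frac{en}s\Big)^s\Big(\frac{eqs}n\Big)^m
\le\Big(e(eq)^{1+1/t}(s/n)^{1/t}\Big)^s\le(e^3/q)^s\le2^{-s}.
\]
For fixed $s$ the left-hand side tends to zero, because $m\ge s+1$. Sum over $s$
and use dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:expander}
Suppose that $G$ satisfies \ref{E1}, and let $r\in\Nat$.
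\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{it:poincare} If $g$ maps $V$ into an $L_1$-space, then
$\EE\|g-\EE g\|\le2\,\EE_{x\sim y}\|g(x)-g(y)\|$.
\item\label{it:conc} If $\pi(A)\ge1/2$, then $\pi(V\setminus N_r(A))\le q^{-r/2}$.
\item\label{it:growth} If $q^r\le n$, every ball of radius $r$ has at least
$q^{r/2}$ points.
\item\label{it:lowdim} If $g$ is a $1$-Lipschitz map from $V$ into a normed space
$Y$ with $\dim Y\le q^{1/3}$, then $\EE\|g-\EE g\|\le2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Inner products are taken in $L_2(\pi)$. For $g=1_A$ we have
\[
\EE_{x\sim y}|g(x)-g(y)|=2\langle g,g-Pg\rangle\ge\pi(A)(1-\pi(A))
=\tfrac12\,\EE_x\EE_y|g(x)-g(y)|.
\]
Integration over level sets extends the inequality between the outer terms to real
functions, and then to $L_1$-valued ones. This gives \ref{it:poincare}.

For $B=V\setminus N_r(A)$ we have
$0=\langle P^r1_A,1_B\rangle\ge\pi(A)\pi(B)-q^{-r/3}\sqrt{\pi(A)\pi(B)}$. Hence
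$\pi(B)\le2q^{-2r/3}\le q^{-r/2}$, which is \ref{it:conc}.

The probability vector $h=P^r1_{\{x\}}$ is supported in $N_r(\{x\})$, and
$\sum_yh(y)^2\le n^{-1}+q^{-2r/3}\le q^{-r/2}$. The Cauchy--Schwarz inequality
gives \ref{it:growth}.

For \ref{it:lowdim}, assume that $\EE g=0$. By John's theorem, $Y$ is
$q^{1/6}$-isomorphic to a Hilbert space. So, in the norm of $L_2(\pi;Y)$,
$\|Pg\|\le q^{-1/6}\|g\|\le\|g\|/2$. Since $\|g-Pg\|\le1$, we get $\|g\|\le2$.
\end{proof}

\subsection{Operators of low rank}
Let $G$ be a sparse expander. We identify $X=\F(V,\rho)$ with the space of functions
$\mu\colon V\to\Rea$ of sum zero, normed by the supremum of $\sum_x\mu(x)f(x)$ over
all $1$-Lipschitz $f$. Note that $\|\mu\|_1:=\sum_x|\mu(x)|\le2\|\mu\|$. We write
$\mu(A)$ and $|\mu|(A)$ for the sums of $\mu$ and $|\mu|$ over $A$. For an operator
$T$ from $X$ into a Banach space, put
\[
T_x=T(1_{\{x\}}-\pi),\qquad\alpha(T)=\EE\|T_x\|.
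\]
The map $x\mapsto T_x$ is $\|T\|$-Lipschitz and has mean zero, and
$T\mu=\sum_x\mu(x)T_x$. The function $\alpha$ is subadditive, and
Lemma~\ref{lem:expander} gives
\begin{align}
\alpha(T)&\le2\|T\|&&\text{if }\rank T\le q^{1/3},\label{eq:rank}\\
\alpha(QH)&\le2\|Q\|\|H\|&&\text{if $H$ maps $X$ into an $L_1$-space.}\label{eq:L1}
\end{align}
Sparsity provides a converse to \eqref{eq:L1}.

\begin{Proposition}\label{prop:factor}
Let $T\colon X\to Y$ satisfy $\|T\|\le1$ and $\alpha(T)\le2$. Then $T=QH$, where
$H\colon X\to\ell_1^N$ and $Q\colon\ell_1^N\to Y$ for some $N$, with $\|H\|\le600$
and $\|Q\|\le1$. In particular, this holds if $\|T\|\le1$ and
$\rank T\le q^{1/3}$.
\end{Proposition}

\begin{proof}
Put $h(x)=\|T_x\|$. Let $\ell_1^N$ have unit vectors $e_x$, for $x\in V$, and
$e_{x,y}$, for $\rho(x,y)\le1$. Define $Qe_{x,y}=T_x-T_y$ and $Qe_x=T_x/h(x)$, with
$Qe_x=0$ if $h(x)=0$. Then $\|Q\|\le1$. It suffices to find $g\colon V\to\ell_1^N$
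such that $Qg(x)=T_x$ for all $x$, and $\|g(x)-g(y)\|\le600$ for adjacent $x,y$.
We can then take $H\mu=\sum_x\mu(x)g(x)$.

Put $S_0=\{h<32\}$ and $S_k=\{8\cdot2^k<h<32\cdot2^k\}$ for $k\ge1$. We claim that
there are maps $g_k\colon S_k\to\ell_1^N$ such that, for $x\in S_k$ and every
neighbor $y\in S_k$ of $x$,
\begin{equation}\label{eq:gk}
Qg_k(x)=T_x,\qquad\|g_k(x)\|\le33\cdot2^k,\qquad\|g_k(x)-g_k(y)\|\le133.
\end{equation}
For $k=0$ take $g_0(x)=h(x)e_x$. Let $k\ge1$ and $t=2^k$. The set $A=\{h\le4\}$ has
$\pi(A)\ge1/2$. Since $h$ is $1$-Lipschitz and $8t\ge6t+4$, the set $S_k$ misses
$N_{6t}(A)$. So $\pi(S_k)\le q^{-3t}$ by Lemma~\ref{lem:expander}\ref{it:conc}, and
\ref{E2} applies to all subsets of $S_k$.

Take $t$ copies of each edge spanned by $S_k$. By \ref{E2} and Hall's theorem, each
copy can be assigned to one of its endpoints so that no vertex receives more than
$t+1$ copies. This defines a bipartite multigraph between edges and vertices, in
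which edges have degree $t$ and vertices have degree at most $t+1$. By K\H{o}nig's
edge-coloring theorem, it splits into $t+1$ matchings. Put $\sigma_i(x)=y$ if the
$i$th matching pairs $x$ with the edge $xy$, and $\sigma_i(x)=x$ if it leaves $x$
unmatched. We obtain maps $\sigma_0,\dots,\sigma_t\colon S_k\to S_k$ such that each
edge $xy$ in $S_k$ satisfies $\sigma_i(x)=y$ or $\sigma_i(y)=x$ for all but at most
one $i$.

For $\sigma=\sigma_i$ and $0\le m\le t$, put
\[
w_m(x)=\sum_{l=0}^{m-1}e_{\sigma^lx,\sigma^{l+1}x}+h(\sigma^mx)\,e_{\sigma^mx},
\qquad w^{(i)}=\frac1t\sum_{m=0}^{t-1}w_m.
\]
Then $Qw_m(x)=T_x$, $\|w_m(x)\|\le33t$, and
$w_{m+1}(x)=e_{x,\sigma x}+w_m(\sigma x)$. Consequently,
\[
\|w^{(i)}(x)-w^{(i)}(\sigma x)\|
=\Big\|e_{x,\sigma x}+\frac{w_0(x)-w_t(x)}t\Big\|\le67.
\]
Let $g_k$ be the average of $w^{(0)},\dots,w^{(t)}$. Along an edge of $S_k$ it
varies by at most $67+66t/(t+1)\le133$. This proves \eqref{eq:gk}.

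Let $(\theta_k)_{k\ge0}$ be the piecewise linear partition of unity on $[0,\infty)$
with nodes $16\cdot2^k$, where $\theta_k(16\cdot2^k)=1$ and $\theta_0=1$ on
$[0,16]$. The function $\theta_k\circ h$ is $(2^{-k}/8)$-Lipschitz and vanishes
outside $S_k$. Put $g=\sum_k(\theta_k\circ h)\,g_k$, so that $Qg(x)=T_x$. Along any
edge at most four summands vary. By \eqref{eq:gk}, each varies by at most
$133+33/8$, and by at most $33/8$ if just one endpoint lies in $S_k$. The total is
less than $600$.
\end{proof}

\begin{Corollary}\label{cor:local}
If $F$ is a subspace of $X$ with $5^{\dim F}\le q^{1/3}$, there is a linear map
$H\colon F\to\ell_1$ with $\|\mu\|\le\|H\mu\|\le1200\|\mu\|$ for all $\mu\in F$.
\end{Corollary}

\begin{proof}
Take a $1/2$-net of the unit sphere of $F^*$ with $m\le5^{\dim F}$ elements, and
extend its members by the Hahn--Banach theorem. This gives
$T\colon X\to\ell_\infty^m$ with $\|T\|\le1$ and $\|T\mu\|\ge\|\mu\|/2$ on $F$.
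Apply Proposition~\ref{prop:factor} to $T$ and multiply the resulting map $H$ by $2$.
\end{proof}

\subsection{A multiplicative functional}
By Lemma~\ref{lem:existence}, we can fix sparse expanders $G_j$, $j\in\Nat$, with
vertex sets $V_j$, degrees $q_j$ and sizes $n_j$, such that
\begin{equation}\label{eq:growth}
n_j\ge q_j^{\,j},\qquad q_{j+1}^{1/3}\ge5^{n_1+\dots+n_j}.
\end{equation}
Put $X_j=\F(V_j)$. Let $\mathfrak A$ be the algebra of bounded sequences
$T=(T^{(j)})$ with $T^{(j)}\in\LL(X_j)$, under the supremum norm.

\begin{Proposition}\label{prop:character}
For each free ultrafilter $\UU$ on $\Nat$ there is a character $\lambda$ of
$\mathfrak A$ such that
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=ii]
\item\label{it:scalar} $\lambda((a_j\Id)_j)=\lim_\UU a_j$ for all
$(a_j)\in\ell_\infty$; and
\item\label{it:vanish} $\lambda(T)=0$ whenever $\sup_j\alpha(T^{(j)})<\infty$.
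\end{enumerate}
\end{Proposition}

\begin{proof}
We suppress the index $j$. Sets, relations and functions are sequences indexed by
$j$, and $\lim$ is the limit along $\UU$. The parameters $\eps,r,s,t$ never depend
on $j$. Thus $\lim q=\infty$ and $\lim q^s/n=0$ for every $s$.

If $\|T\|\le1$, then $x\mapsto T_x$ is $2$-Lipschitz into $\ell_1(V)$. By
Lemma~\ref{lem:expander}\ref{it:poincare} we have $\EE\|T_x\|_1\le4$. Part
\ref{it:conc} of that lemma then gives $\pi\{\|T_x\|_1>8+2r\}\le8^{-r}$ for
$r\in\Nat$. Hence there are absolute constants $c_k$ such that
\begin{equation}\label{eq:moments}
\EE\|T_x\|_1\le4,\qquad\EE\|T_x\|_1^k\le c_k\quad(k\in\Nat).
\end{equation}

\emph{Step 1: definition of $\lambda$.}
For a relation $\RR\subset V\times V$, write $\RR(x)=\{y\colon(x,y)\in\RR\}$. Let
$\RR^{-1}$ be the transposed relation, and let $\RR\RR'$ consist of the pairs
$(x,y)$ such that $(x,z)\in\RR$ and $(z,y)\in\RR'$ for some $z$. Call $\RR$
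\emph{$s$-thin} if all the sets $\RR(x)$ and $\RR^{-1}(x)$ have at most $q^s$
elements, and \emph{thin} if it is $s$-thin for some $s\in\Nat$. Thin relations are
stable under finite unions, products and transposition. The relation
$\DD_r=\{(x,y)\colon\rho(x,y)\le r\}$ is $2r$-thin.

For $T\in\mathfrak A$ and $\phi\colon V\times V\to[0,1]$, put
\[
\langle T,\phi\rangle=\lim\EE_x\sum_yT_x(y)\phi(x,y),\qquad
m_T(\RR)=\lim\EE_x|T_x|(\RR(x)).
\]
The set function $m_T$ is finitely additive and bounded by $4\|T\|$. Say that a
thin relation $\RR$ \emph{$\eps$-captures} $T$ if $m_T(\RR'\setminus\RR)\le\eps$
for every thin $\RR'$. Any thin $\RR$ that nearly maximizes $m_T$ has this
property, and so does any larger thin relation. It follows that the net
$\langle T,1_\RR\rangle$, indexed by the thin relations under inclusion, converges.
We define $\lambda(T)$ as its limit. The functional $\lambda$ is linear, and
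$|\lambda(T)|\le4\|T\|$.

Suppose that $\RR$ $\eps$-captures $T$, and that $\phi\colon V\times V\to[0,1]$ has
thin support and equals $1$ on $\RR$. Comparing $\phi$ with $1_{\RR'}$ for large
thin $\RR'$ gives
\begin{equation}\label{eq:test}
|\langle T,\phi\rangle-\lambda(T)|\le\eps.
\end{equation}

If $\RR$ is thin and contains the diagonal, then
$\Id_x(\RR(x))=1-\pi(\RR(x))$ tends to $1$ uniformly in $x$. This proves
\ref{it:scalar}. To prove \ref{it:vanish}, apply \eqref{eq:test} to
\[
\phi(x,y)=\big(1-\rho(y,\RR(x))/r\big)_+,
\]
where the distance to the empty set is infinite. This function is supported in
$\RR\DD_r$ and is $(1/r)$-Lipschitz in $y$. Hence
$|\lambda(T)|\le\eps+\sup_j\alpha(T^{(j)})/r$, and $\eps$ and $r$ are arbitrary.

\emph{Step 2: most rows detect $\lambda$.}
We show that if $\|S\|\le1$ and $\HH$ $\eps$-captures $S$, then
\begin{equation}\label{eq:rows}
\lim\EE_z|S_z(\HH(z))-\lambda(S)|\le2\eps.
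\end{equation}
Equip $V\times V$ with the sum metric and put
\[
\phi(z,y)=\big(1-\dist((z,y),\HH)/r\big)_+,\qquad u(z)=\sum_yS_z(y)\phi(z,y).
\]
The function $\phi$ is supported in $\DD_r\HH\DD_r$ and is $(1/r)$-Lipschitz in each
variable. So $|u(z)-u(z')|\le(\|S_z\|_1+1)/r$ for adjacent $z,z'$. By
Lemma~\ref{lem:expander}\ref{it:poincare} and \eqref{eq:moments},
$\EE|u-\EE u|\le10/r$. Moreover, $|\lim\EE u-\lambda(S)|\le\eps$ by \eqref{eq:test},
and $\lim\EE_z|u(z)-S_z(\HH(z))|\le\eps$ because $\HH$ $\eps$-captures $S$. Letting
$r\to\infty$ gives \eqref{eq:rows}.

\emph{Step 3: multiplicativity.}
Let $\|S\|,\|T\|\le1$ and $0<\eps<1$. Make the following choices, in order.
\begin{enumerate}[label={$\bullet$},leftmargin=*]
\item Let $\HH$ $\eps$-capture $S$, and let $\RR$ $\eps$-capture $T$. Let $\RR$ be
$s$-thin, and put $t=2s+2$.
\item Let $\QQ\supset\RR\DD_t\HH$ be a thin relation that $\eps$-captures $ST$.
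\item Let $r\ge t/\eps$ be an integer such that $\QQ$ is $r$-thin.
\end{enumerate}
Put
\[
\phi(x,y)=\big(1-\rho(y,\QQ(x))/r\big)_+,\qquad
\kappa(x,z)=\sum_yS_z(y)\phi(x,y).
\]
The support of $\phi$ lies in the $3r$-thin relation $\QQ\DD_r$. The function
$\kappa$ is $(1/r)$-Lipschitz in $z$. Since $(ST)_x=\sum_zT_x(z)S_z$,
\begin{equation}\label{eq:product}
\sum_y(ST)_x(y)\phi(x,y)=\sum_zT_x(z)\kappa(x,z).
\end{equation}
We estimate $\kappa$ on $\RR$ and off $\RR$, after discarding a few values of $x$.

Let $\HH'=\DD_t\RR^{-1}\QQ\DD_r$, which is thin, and put
\[
\eta(z)=|S_z(\HH(z))-\lambda(S)|+|S_z|(\HH'(z)\setminus\HH(z)).
\]
By \eqref{eq:rows}, $\lim\EE\eta\le3\eps$. So $A=\{\eta\le7\eps\}$ satisfies
$\pi(A)\ge1/2$ for all $j$ in some member of $\UU$. For those $j$,
Lemma~\ref{lem:expander}\ref{it:conc} gives $\pi(V\setminus N_t(A))\le q^{-s-1}$.
Hence $B_1=\{x\colon\RR(x)\not\subset N_t(A)\}$ satisfies $\pi(B_1)\le1/q$.

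Let $x\notin B_1$ and $z\in\RR(x)$, and pick $z'\in A$ with $\rho(z,z')\le t$. The
function $\phi(x,\cdot)$ equals $1$ on $\HH(z')\subset\QQ(x)$ and vanishes outside
$\HH'(z')$. Therefore $|\kappa(x,z')-\lambda(S)|\le\eta(z')\le7\eps$. Since
$t/r\le\eps$,
\begin{equation}\label{eq:onR}
|\kappa(x,z)-\lambda(S)|\le8\eps,\qquad x\notin B_1,\ z\in\RR(x).
\end{equation}

Next let $\WW=\{(x,z)\colon|\kappa(x,z)|>\eps\}$. We have
$\sum_x\phi(x,y)\le q^{3r}$ for every $y$, and so
\begin{equation}\label{eq:columns}
|\WW^{-1}(z)|\le q^{3r}\|S_z\|_1/\eps,\qquad z\in V.
\end{equation}
Put
\[
B_2=\{x\colon|\WW(x)|\ge q^{3r+1}\},\qquad
B_3=\bigcup\{\WW^{-1}(z)\colon\|S_z\|_1>\eps q\}.
\]
By \eqref{eq:columns} and \eqref{eq:moments},
\[
\pi(B_2)\le\frac4{\eps q},\qquad
\pi(B_3)\le\frac{q^{3r}}\eps\cdot\frac{c_{3r+2}}{(\eps q)^{3r+1}}.
\]
Thus $B=B_1\cup B_2\cup B_3$ satisfies $\lim\pi(B)=0$. By \eqref{eq:columns} and the
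definition of $B$, the relation $\WW_0=\{(x,z)\in\WW\colon x\notin B\}$ is
$(3r+1)$-thin.

If $j\ge6r+2$, Lemma~\ref{lem:expander}\ref{it:growth} shows that every ball of
radius $6r+2$ has at least $q^{3r+1}$ points. For $x\notin B$, such a ball therefore
contains a point outside $\WW(x)$. Hence
\begin{equation}\label{eq:bounded}
|\kappa(x,z)|\le\eps+(6r+2)/r\le9,\qquad x\notin B,\ z\in V.
\end{equation}

Consider the difference
\[
\Delta(x)=\sum_zT_x(z)\kappa(x,z)-\lambda(S)\,T_x(\RR(x)).
\]
For $x\notin B$, use \eqref{eq:onR} on $\RR(x)$, use \eqref{eq:bounded} on
$\WW(x)\setminus\RR(x)$, and use $|\kappa|\le\eps$ elsewhere. This gives
\[
|\Delta(x)|\le8\eps\|T_x\|_1+9\,|T_x|(\WW_0(x)\setminus\RR(x)).
\]
For every $x$, \eqref{eq:product} gives $|\Delta(x)|\le\|(ST)_x\|_1+4\|T_x\|_1$. So
$\lim\EE(1_B|\Delta|)=0$, by \eqref{eq:moments} and the Cauchy--Schwarz inequality.
As $\WW_0$ is thin and $\RR$ $\eps$-captures $T$, we obtain
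\[
|\langle ST,\phi\rangle-\lambda(S)\langle T,1_\RR\rangle|
\le\lim\EE|\Delta|\le32\eps+9\eps.
\]
Two applications of \eqref{eq:test} yield
$|\lambda(ST)-\lambda(S)\lambda(T)|\le46\eps$. Since $\eps$ is arbitrary, $\lambda$
is multiplicative.
\end{proof}

\subsection{The space $\KK$}
Choose a base point in each $V_j$ and multiply the metric of $V_j$ by $1/(jn_j)$.
Let $\KK$ be the union of these spaces with their base points identified to a point
$0$. Points $x,y$ in different pieces are at distance $d(x,0)+d(0,y)$. The $j$th
piece has diameter at most $1/j$, so $\KK$ is compact and $0$ is its only
accumulation point. For $A\subset\Nat$, let $\KK_A$ be the union of the pieces with
$j\in A$. Isometrically,
\[
\F(\KK_A)=\Big(\bigoplus_{j\in A}X_j\Big)_1,\qquad
\Lip_0(\KK_A)=\Big(\bigoplus_{j\in A}X_j^*\Big)_\infty.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z=\Lip_0(\KK)$. Denote by $I_j\colon X_j^*\to Z$ and $R_j\colon Z\to X_j^*$ the
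coordinate maps, and by $E_A$ the projection onto the coordinates in
$A\subset\Nat$. For $T\in\LL(Z)$ put $T^{(j)}=(R_jTI_j)^*\in\LL(X_j)$. Fix a free
ultrafilter $\UU$, take $\lambda$ from Proposition~\ref{prop:character}, and define
\[
\chi_\UU(T)=\lambda\big((T^{(j)})_j\big).
\]
This functional is linear. We have $\chi_\UU(E_A)=1$ if $A\in\UU$, and
$\chi_\UU(E_A)=0$ otherwise.

Let $S,T\in\LL(Z)$ have norm at most one. Then
$(ST)^{(j)}=T^{(j)}S^{(j)}+\Phi_j^*+\Psi_j^*$, where
\[
\Phi_j=R_jSE_{\{m<j\}}TI_j,\qquad\Psi_j=R_jSE_{\{m>j\}}TI_j.
\]
By \eqref{eq:growth}, $\rank\Phi_j\le q_j^{1/3}$. So $\alpha(\Phi_j^*)\le2$ by
\eqref{eq:rank}.

For $m>j$, the operator $(R_mTI_j)^*\colon X_m\to X_j$ has rank at most
$n_j\le q_m^{1/3}$. By Proposition~\ref{prop:factor}, $R_mTI_j=H_m^*Q_m^*$, where
$Q_m^*\colon X_j^*\to\ell_\infty^{N_m}$ has norm at most one and $\|H_m^*\|\le600$.
Taking the $\ell_\infty$-sum over $m>j$, we see that $\Psi_j$ factors through
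$\ell_\infty$ with constant $600$. Hence $\Psi_j^*$ factors with the same constant
through $\ell_\infty^*$, which is isometric to an $L_1$-space. By \eqref{eq:L1},
$\alpha(\Psi_j^*)\le1200$.

Proposition~\ref{prop:character} now gives
$\chi_\UU(ST)=\chi_\UU(T)\chi_\UU(S)$. So $\chi_\UU$ is a character.

If $Z^m\unlhd Z^k$, there are an $m\times k$ matrix and a $k\times m$ matrix over
$\LL(Z)$ whose product is the identity. Applying $\chi_\UU$ to their entries gives
real matrices with the same property, and so $m\le k$. Finally,
$\F_p(\KK)^m\unlhd\F_p(\KK)^k$ implies $Z^m\unlhd Z^k$ by duality.
\end{proof}

\subsection{Applications}
The subspaces $\KK_A$ can be classified completely.

\begin{Theorem}\label{thm:classification}
For infinite sets $A,B\subset\Nat$ and $0<p\le1$, the following are equivalent.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{c1} $A\setminus B$ is finite.
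\item\label{c2} $\F_p(\KK_A)\unlhd\F_p(\KK_B)$.
\item\label{c3} $\Lip_0(\KK_A)\unlhd\Lip_0(\KK_B)$.
\item\label{c4} $\F(\KK_A)$ is isomorphic to a subspace of $\F(\KK_B)$.
\end{enumerate}
Moreover, $\ell_1(\F(\KK))$ is not isomorphic to a subspace of $\F(\KK)$.
\end{Theorem}

\begin{proof}
Removing a point from an infinite metric space does not change the isomorphism
class of its free $p$-space \cite[Lemma 2.8]{AACD}. So \ref{c1} gives
$\F_p(\KK_A)\simeq\F_p(\KK_{A\cap B})$. Since $\KK_{A\cap B}$ is a Lipschitz retract
of $\KK_B$, we get \ref{c2}, and also \ref{c4} by taking $p=1$. By duality,
\ref{c2} implies \ref{c3}. If \ref{c3} holds, then $E_A=SE_BT$ for some
$S,T\in\LL(\Lip_0(\KK))$. If $A\setminus B$ were infinite, we could choose a free
ultrafilter $\UU$ containing it, and applying $\chi_\UU$ would give $1=0$. So
\ref{c3} implies \ref{c1}.

The remaining assertions follow from two estimates. First, in $X_j$ we have
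$\|1_{\{x\}}-\pi\|\ge\EE_y\rho(x,y)\ge r(1-q_j^{2r}/n_j)$ for every $r\in\Nat$. Hence
\begin{equation}\label{eq:large}
\alpha(\Id_{X_j})\to\infty.
\end{equation}
Second, every operator $U\colon X_j\to(\bigoplus_{m>j}X_m)_1$ satisfies
\begin{equation}\label{eq:tail}
\alpha(U)\le2400\|U\|.
\end{equation}
Indeed, by \eqref{eq:growth}, Corollary~\ref{cor:local} applies to the range of each
coordinate of $U$. This gives a map $H$ from the range of $U$ into $\ell_1$ with
$\|\mu\|\le\|H\mu\|\le1200\|\mu\|$. Then $\alpha(U)\le\alpha(HU)$, and
\eqref{eq:L1} applies.

Let $U\colon\F(\KK_A)\to\F(\KK_B)$ satisfy $\|U\mu\|\ge\|\mu\|$, and let
$j\in A\setminus B$. Split the restriction of $U$ to $X_j$ according to the
coordinates $m<j$ and $m>j$. By \eqref{eq:rank} and \eqref{eq:tail},
$\alpha(\Id_{X_j})\le2402\|U\|$. So \ref{c4} implies \ref{c1}, by \eqref{eq:large}.

Finally, suppose that $U\colon\ell_1(\F(\KK))\to\F(\KK)$ satisfies
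$\|U\mu\|\ge\|\mu\|$. Fix $j$ and let $U_i$ be the restriction of $U$ to the $i$th
copy of $X_j$. By compactness, there are $i\ne k$ such that the component of
$U_i-U_k$ in $\bigoplus_{m\le j}X_m$ has norm at most one. The remaining component
$U'$ satisfies $\|\mu\|\le\|U'\mu\|\le2\|U\|\|\mu\|$. By \eqref{eq:tail},
$\alpha(\Id_{X_j})\le4800\|U\|$ for every $j$, which contradicts \eqref{eq:large}.
\end{proof}

An almost disjoint family of infinite subsets of $\Nat$ thus yields continuum many
free spaces that are mutually non-embeddable and have mutually non-isomorphic duals.

By Corollary~\ref{cor:homogeneous}, every infinite, connected, locally finite,
vertex-transitive graph satisfies \eqref{eq:sum}. Transitivity cannot be replaced by
a bound on the degrees.

\begin{Corollary}\label{cor:cubic}
There is a connected graph $\Gamma$ of maximum degree three with
$\F(\Gamma)\simeq\F(\KK)$. None of the spaces $\Lip_0(\Gamma)$ and $\F_p(\Gamma)$,
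$0<p\le1$, is isomorphic to its square.
\end{Corollary}

\begin{proof}
Fix $j$ and write $q=q_j$. Replace each vertex $v$ of $G_j$ by a path $C_v$ with $q$
vertices, one of which we identify with $v$. Replace each edge $e=uv$ by a path
$P_e$ with $q$ edges joining $C_u$ to $C_v$, using each vertex of each $C_v$ exactly
once. The resulting graph $G_j'$ has maximum degree three.

A function $f$ on $G_j'$, modulo constants, corresponds linearly and bijectively to
the following data:
\begin{enumerate}[label={$\bullet$},leftmargin=*]
\item the function $q^{-1}f|_{V_j}$, modulo constants, as an element of $X_j^*$;
\item the increments of $f$ along the paths $C_v$;
\item for each $e$, the increments of $f$ along $P_e$ minus their mean.
\end{enumerate}
Give the increments the supremum norm. If $f$ is $1$-Lipschitz, all the data have
norm at most $3$. If all the data have norm at most one, the values of $f$ at the
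ends of $P_e$ differ by at most $3q$, and so $f$ is $4$-Lipschitz. The hyperplanes
of $\ell_\infty^q$ are isomorphic to $\ell_\infty^{q-1}$ with an absolute constant.
Hence $\F(G_j')$ is isomorphic to $X_j\oplus_1\ell_1^{M_j}$ for some $M_j$,
uniformly in $j$.

Form $\Gamma$ by joining $G_j'$ to $G_{j+1}'$ with one edge for each $j$, using
distinct vertices of degree two. Then
\[
\F(\Gamma)\simeq\Big(\bigoplus_j\F(G_j')\Big)_1\oplus\ell_1
\simeq\F(\KK)\oplus\ell_1\simeq\F(\KK),
\]
because $\ell_1$ is complemented in every infinite-dimensional Lipschitz free space
\cite{CDW}. Thus $\F_p(\Gamma)^*=\Lip_0(\Gamma)\simeq\Lip_0(\KK)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Open problems}\noindent
The construction depends on expansion, and it gives no information about doubling
spaces.

\begin{Question}
Does \eqref{eq:sum} hold for every infinite doubling metric space? Does it hold for
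every infinite subset of $\Rea^2$?
\end{Question}

Corollary~\ref{cor:homogeneous} uses unboundedness to move annuli apart. We do not
know whether this assumption is necessary.

\begin{Question}
Is there an infinite compact group with an invariant metric that fails
\eqref{eq:sum}?
\end{Question}

Theorem~\ref{thm:main} excludes complemented copies of the square, and
Theorem~\ref{thm:classification} excludes arbitrary copies of the infinite sum. This
leaves one case undecided.

\begin{Question}
Does $\F(\KK)$ contain a subspace isomorphic to $\F(\KK)\oplus\F(\KK)$?
\end{Question}

\end{document}
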